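\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FB}{\mathcal{F}_B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Derivation of convective adjustment]{A rigorous derivation of convective adjustment at infinite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Boussinesq fluid of infinite Prandtl number between rigid plates, in two or three dimensions, and let the Rayleigh number tend to infinity. For almost every choice of a fixed, arbitrarily small, smooth perturbation of the heating, we prove that the temperature converges along subsequences to a stable profile governed by convective adjustment. Convection does not penetrate the stable layers. If the heating does not increase with height, the limit is determined by its initial value, and the stationary convection zone is exactly the one given by Schwarzschild's criterion. For a uniformly heated layer between isothermal plates, we prove that the fraction of heat leaving through the bottom tends to zero.
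\end{abstract}

\maketitle

\noindent\textbf{Key words}: Convective adjustment, rearrangement, penetrative convection, singular limit.

\noindent\textbf{AMS subject classifications}: 35Q35, 35Q86, 35B25, 76R10.

\section{Introduction}

Models of atmospheres, oceans and stars usually replace convection by a rule. Whenever heating makes the vertical temperature profile unstable, the unstable part is replaced by a neutral layer with the same heat content. This rule, called convective adjustment, is the basis of the radiative--convective model of Manabe and Strickler \cite{MS}. Its stationary form is Schwarzschild's criterion: the convection zone is the region where the conductive profile would be unstable.

The rule makes two assumptions about a turbulent flow. The first is that instability is always released. The second is that the resulting motion, however fast, does not erode the neighbouring stable layers. Such erosion is called convective penetration, and its extent is a long-standing question; see Roxburgh \cite{Rox}, Zahn \cite{Zahn} and Anders \emph{et al.} \cite{AJLB}. The energy balance does not decide it, since it only requires the convective heat flux to have a nonnegative integral.

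The same question arises for a uniformly heated layer between plates at equal temperature, where the fluid near the bottom is stable. Let $\FB$ be the fraction of heat which leaves through the bottom, and $R$ the Rayleigh number. It is known that $0\le\FB\le\frac12$, see \cite{GS}. At infinite Prandtl number, Arslan \emph{et al.} \cite{AFCW} proved $\FB\gtrsim R^{-2}$, and Arslan and Rojas \cite{AR} improved this to $R^{-2/3}$. Neither these bounds nor the simulations at finite Prandtl number in \cite{GP} decide whether $\FB$ tends to zero.

Brenier \cite{Br09,Br13} proposed a model of convection based on monotone rearrangement as the formal limit of the Boussinesq equations, and proved that it has global solutions. Brenier and Cullen \cite{BC} justified a limit of this kind for smooth solutions with a uniformly convex potential. However, that hypothesis excludes neutral layers, and so excludes convection. No derivation can hold for all solutions, because the fluid can stay at rest in an unstable state. F\"oldes and Park \cite{FP} recently overcame this obstacle for the Nusselt number. They obtained a lower bound for two-dimensional free-slip convection at infinite Prandtl number with additive white noise. Their result does not identify a limiting temperature or concern stable layers.

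Our purpose is to derive convective adjustment from the Boussinesq equations at infinite Prandtl number, in a fixed two- or three-dimensional layer, and to show that $\FB\to0$. The results are Theorems \ref{main}, \ref{stat} and \ref{bottom}. They hold after an arbitrarily small smooth random perturbation of the heating, which does not depend on $R$ and does not appear in the limit. The main observation is that a stable layer acts on the limiting flow as a rigid wall. The weighted inequality of Doering, Otto and Reznikoff \cite{DOR}, known as a tool for bounds on heat transport, then applies at the free boundary of the convection zone and rules out penetration.

Section 2 sets out the equations and the class of perturbations. Section 3 contains the estimates which are uniform in $R$. In section 4 we show that a solution is very unlikely to stay near an unstable profile. In section 5 we define the limit problem, relate it to the classical rule and to Brenier's model, and state the main theorems. They are proved in section 6, using a result on limits of heat fluxes which is proved in the appendix.

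\section{Definition of the problem}

Let $\mathbb T$ be a rectangular torus of dimension one or two, with its measure normalized to one, and let $\Omega=\mathbb T\times(0,1)$. The height is $z$, a bar denotes the average over $\mathbb T$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. A function of $z$ alone is called a \emph{profile}. The temperature $\theta$ and the velocity $u$, whose vertical component is $w$, satisfy
\begin{align}
&\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta+\partial_zg+f,\label{heat}\\
&-\Delta u+\nabla p=R\,\theta\,e_z,\qquad \dv u=0,\qquad u=0\ \text{ at }z=0,1.\label{stokes}
\end{align}
See Wang \cite{Wang} for the derivation of this system. The conductivity $\kappa>0$ is fixed and $R\ge1$. The functions $g(t,z)$ and $f(t,x)$ are smooth and bounded for $t\ge0$, with bounded derivatives, and $\bar f=0$.

In the \emph{flux problem}, which is our main concern, we impose
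\begin{equation}\label{bc}
\kappa\,\partial_z\theta+g=0\ \text{ at }z=0,1,\qquad \int_\Omega\theta=0.
\end{equation}
Thus $g$ is the upward heat flux which the fluid must carry in a steady state. Any mean heating and any uniform heat fluxes through the plates can be put in this form by subtracting a function of time from $\theta$. In the \emph{isothermal problem} we take instead
\begin{equation}\label{iso}
g=z,\qquad \theta=0\ \text{ at }z=0,1,\qquad \theta(0)\ge0,\qquad |f|\le1.
\end{equation}
Then $\theta\ge0$, so the heat loss through the bottom, $\FB(t)=\kappa\,\partial_z\bar\theta(t,0)$, is nonnegative. Heat is generated at unit rate.

All initial data are deterministic and satisfy $\|\theta(0)\|_\infty\le B$ for a fixed $B$. For each $R$, standard parabolic theory gives a unique global solution, which is continuous in $L^2$ and smooth for $t>0$.

We write the solution of \eqref{stokes} as $u=RK\theta$. The Stokes operator $K$ is bounded from $L^p$ to $W^{2,p}$ for $1<p<\infty$. Its kernel consists of the profiles, and
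\begin{equation}\label{sym}
\int_\Omega\tilde\theta\,K\theta\cdot e_z=\int_\Omega\nabla K\theta:\nabla K\tilde\theta .
\end{equation}
Define the convective flux, the dissipation and the heat content below height $z$ by
\[
F=\overline{w\theta},\qquad D=\int_0^1F\,dz=R^{-1}\|\nabla u\|_2^2,\qquad M(t,z)=\int_0^z\bar\theta(t,y)\,dy .
\]
In the flux problem, averaging \eqref{heat} gives
\begin{equation}\label{mean}
\partial_tM=\kappa\,\partial_z\bar\theta+g-F.
\end{equation}
In the isothermal problem the right hand side has the extra term $-\FB$. For a smooth function $\eta$, with $\eta'(0)=0$ in the isothermal problem, we also have
\begin{equation}\label{ent}
\frac{d}{dt}\int_\Omega\eta(\theta)=-\int_\Omega\eta''(\theta)\big(\kappa|\nabla\theta|^2+g\,\partial_z\theta\big)+\int_\Omega\eta'(\theta)f .
\end{equation}

The problem is to find the limit of $F$ as $R\to\infty$, and so to close \eqref{mean}. If $f=0$ and $\theta(0)$ is a profile, then $u=0$ for every $R$, however unstable the profile becomes. Some heat sources must therefore be excluded, and we do this by choosing $f$ at random.

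Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Fix $e_l\in C_c^\infty(\Omega)$, $l\ge1$, with $\bar e_l=0$ and $\|e_l\|_{C^l}\le2^{-l}$, whose span is dense in $L^2_0=\{h\in L^2(\Omega):\bar h=0\}$. For a fixed $\sigma>0$ put
\begin{equation}\label{noise}
f(t,x)=\sigma\sum_{i\ge1}\sum_{j\ge0}\sum_{l\ge1}e^{-i^2}\,\xi_{ijl}\,\chi(2^it-j)\,e_l(x),
\end{equation}
where the $\xi_{ijl}$ are independent and uniformly distributed on $[-1,1]$. Every realization is smooth, with $\|f\|_{C^k([0,\infty)\times\Omega)}\le C_k\sigma$. All probabilities and expectations refer to \eqref{noise}.

In sections 3, 4 and 6 we write the proofs for $\kappa=1$. Other values only change the constants.

\section{Estimates on the solutions}

In this section $C$ depends only on $\Omega$, $B$ and the bounds on $g$ and $f$. Let $\theta^\sharp(t)$ be the nondecreasing profile with the same distribution as $\theta(t)$, and put
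\begin{equation}\label{sharp}
M^\sharp(t,z)=\int_0^z\theta^\sharp(t)=\min_{|E|=z}\int_E\theta(t)=\max_{c\in\mathbb R}\Big(cz-\int_\Omega(c-\theta(t))^+\Big).
\end{equation}
Then $M^\sharp\le M$, and $\int_0^1(M-M^\sharp)\,dz$ is the available potential energy, as in Winters \emph{et al.} \cite{WLRD}. We gather the estimates in one statement.

\begin{thm}\label{est}
Let $J=[s,t]\subset[0,\infty)$. In both problems the following hold.

(i) $\|\theta(t)\|_\infty\le C$ and $\int_J\|\nabla\theta\|_2^2\le C(1+|J|)$.

(ii) $\int_JD\le C(1+|J|)$. In the isothermal problem, also $\int_J\FB\le C(1+|J|)$.

(iii) For every $\eps>0$, $\int_J\|\theta-\bar\theta\|_2^2\le(\eps+C_\eps R^{-1})(1+|J|)$.

(iv) $|\int_0^1F\phi\,dz|\le C\|\phi\|_{C^4}D$ for every $\phi\in C^4[0,1]$.

\noindent In the flux problem the following hold as well.

(v) For each $z$, the function $M^\sharp(t,z)+Ct$ is nondecreasing in $t$.

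(vi) We have
\[
\Big|\frac1R\int_J\int_\Omega\theta\,u\cdot\nabla w\Big|\le C\sup_J\|\theta-\bar\theta\|_2^2+C(1+|J|)R^{-1/2}.
\]
\end{thm}

\begin{proof}[Proof of (i)--(iii)]
Identity \eqref{ent} with $\eta=\theta^2$ and Poincar\'e's inequality bound $\|\theta\|_2$ and give the gradient estimate. For $p=4,8,\dots$, the same identity gives
\[
\frac{d}{dt}\int_\Omega\theta^p+\|\nabla(\theta^{p/2})\|_2^2\le Cp^2\Big(1+\int_\Omega\theta^p\Big).
\]
We iterate as in Alikakos \cite{Ali}. Apply Nash's inequality $\|v\|_2^2\le\eps\|\nabla v\|_2^2+C\eps^{-3/2}\|v\|_1^2$ to $v=\theta^{p/2}$, with $\eps$ a small multiple of $p^{-2}$. Then $Y_p=\max(1,B^p,\sup_t\int\theta^p)$ satisfies $Y_p\le Cp^3Y_{p/2}^2$. Hence $Y_p^{1/p}$ is bounded, which proves (i).

Integrating \eqref{mean} in $z$ and using (i), we get
\begin{equation}\label{pot}
\Big|\frac{d}{dt}\int_0^1M\,dz+D\Big|\le C,
\end{equation}
with $D+\FB$ in place of $D$ in the isothermal problem. This proves (ii).

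Since $K$ is injective on $L^2_0$, Rellich's theorem gives
\[
\|\theta-\bar\theta\|_2^2\le\eps\|\nabla\theta\|_2^2+C_\eps\|\nabla K\theta\|_2^2 .
\]
As $\|\nabla K\theta\|_2^2=D/R$, point (iii) follows from (i) and (ii).
\end{proof}

Point (iv) comes from a formula for the flux which we will use again in the appendix.

\begin{proof}[Proof of (iv)]
Let $w_k(z)$ and $\theta_k(z)$ be the horizontal Fourier coefficients. From \eqref{stokes} we have $w_0=0$, $(\partial_z^2-|k|^2)^2w_k=R|k|^2\theta_k$, and $w_k=w_k'=0$ at $z=0,1$. For $k\ne0$ put $\psi_k=w_k/(|k|\sqrt R)$, and define
\begin{equation}\label{PQWA}
\begin{gathered}
P=\sum|\psi_k|^2,\qquad Q=\sum|\psi_k'|^2,\qquad W=\sum|k|^2|\psi_k|^2=R^{-1}\overline{w^2},\\
A=\sum\big(|\psi_k''|^2+2|k|^2|\psi_k'|^2+|k|^4|\psi_k|^2\big).
\end{gathered}
\end{equation}
By Parseval's identity and the product rule, with a star for the complex conjugate,
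\[
F=\sum\operatorname{Re}\,\psi_k^*(\partial_z^2-|k|^2)^2\psi_k=A-(2Q+W)''+\tfrac12P''''.
\]
At the plates, $P$ and $W$ vanish to fourth order and $Q$ to second order. Therefore
\begin{equation}\label{flux}
\int_0^1F\phi=\int_0^1\Big(A\phi-(2Q+W)\phi''+\tfrac12P\phi''''\Big),\qquad\phi\in C^4[0,1].
\end{equation}
In particular $\int_0^1A=D$. Integrating $\psi_k''$ and $|k|\psi_k'$ from $z=0$ shows that $P,Q,W\le D$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of (v) and (vi)]
If $\eta$ is convex and $|\eta'|\le1$, then \eqref{ent} and an integration by parts give
\[
\frac{d}{dt}\int_\Omega\eta(\theta)\le-\int_\Omega g\,\partial_z\big(\eta'(\theta)\big)+C\le C.
\]
By approximation, $\int(c-\theta)^+-Ct$ is nonincreasing for each $c$. Now (v) follows from \eqref{sharp}.

By \eqref{sym} and \eqref{heat},
\[
\frac12\frac{d}{dt}\|\nabla K\theta\|_2^2=\frac1R\int_\Omega w\,\partial_t\theta
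=\frac1R\int_\Omega\Big(\theta\,u\cdot\nabla w-(\nabla\theta+ge_z)\cdot\nabla w+fw\Big).
\]
Integrate over $J$. We have $\|\nabla K\theta\|_2\le C\|\theta-\bar\theta\|_2$ and $R^{-1}\|\nabla w\|_2\le(D/R)^{1/2}$. So (vi) follows from (i) and (ii).
\end{proof}

\section{Release of instability}

We call a bounded profile \emph{unstable} if it is not equal almost everywhere to a nondecreasing function. Fix such a profile $m$. In this section constants may depend on $m$, and both problems are treated together.

As in F\"oldes and Park \cite{FP}, we use an unstable eigenvector of the linearization about a profile. Our perturbation is too weak to compete with the nonlinear terms, so we apply the linearization to the difference of two solutions.

Let $V$ be the space of functions in $H^1(\Omega)$ with zero integral in the flux problem, and $H^1_0(\Omega)$ in the isothermal problem, with norm $\|\nabla\phi\|_2$. Let $\HH$ be its dual, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. For a vector field $X\in L^2$, we write $-\dv X$ for the functional $\phi\mapsto\int X\cdot\nabla\phi$. The map $\Delta:V\to\HH$ is an isometry. Its eigenfunctions are smooth and form an orthogonal basis of $\HH$. The vertical component of a divergence free field in $H^1_0$ lies in $V$, so $K$ is bounded from $\HH$ to $H_0^1$. Hence
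\[
L\delta=-\dv(m\,K\delta)
\]
is a compact operator on $\HH$.

\begin{lem}\label{cone}
There are $\gamma>0$, a finite linear combination $e$ of the $e_l$, and a symmetric operator $\Gamma$ on $\HH$ with range in the span of finitely many eigenfunctions of $\Delta$, with the following property. The form $\Phi(\delta,\tilde\delta)=(\Gamma\delta,\tilde\delta)-(\delta,\tilde\delta)$ satisfies
\begin{equation}\label{lyap}
\Phi(e,e)>0,\qquad 2\Phi(L\delta,\delta)\ge2\gamma\,\Phi(\delta,\delta)+\tfrac\gamma2\|\delta\|^2\quad\text{for all }\delta\in\HH .
\end{equation}
\end{lem}

\begin{proof}
First we find a positive eigenvalue. For divergence free $v,\tilde v\in H^1_0$, with vertical components $v^z,\tilde v^z$, put
\[
b(v,\tilde v)=\int_\Omega m\,v\cdot\nabla\tilde v^z=\int_0^1m\,\partial_z\big(\overline{v^z\tilde v^z}\big)\,dz .
\]
This form is symmetric and compact. Since $m$ is unstable, there is a nonnegative $\zeta\in C_c^\infty(0,1)$ with $\int m\zeta'>0$. Approximating $\zeta$ in $C^1$ by squares, we find $\phi\in C_c^\infty(0,1)$ with $\int m(\phi^2)'>0$. Let $k\neq0$ be a wavenumber in the direction $x_1$. The field with components $v^z=\phi\cos kx_1$ and $v^1=-k^{-1}\phi'\sin kx_1$ has $b(v,v)>0$.

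Maximizing $b(v,v)$ over $\|\nabla v\|_2\le1$ therefore gives $\lambda>0$ and $v\neq0$ such that $b(v,\tilde v)=\lambda\int\nabla v:\nabla\tilde v$ for all $\tilde v$. Then $h=-\lambda^{-1}\dv(mv)$ satisfies $Kh=v$ and $Lh=\lambda h$. Since $\overline{v^z}=0$, the functional $h$ annihilates all profiles in $V$. By the Hahn--Banach theorem it lies in the closure of $L^2_0$ in $\HH$.

Next we use the classical construction of an indefinite Lyapunov form, see \cite{DK}. Choose $\gamma\in(0,\lambda)$ so that no point of the spectrum of $L$ has real part $\gamma$. Let $\Pi_+$ be the spectral projection for the part of the spectrum with real part greater than $\gamma$. It has finite rank. Put $\Pi_-=I-\Pi_+$, and define a bounded symmetric operator $G$ by
\[
(G\delta,\delta)=2\gamma\int_0^\infty\Big(\|e^{-s(L-\gamma)}\Pi_+\delta\|^2-\|e^{s(L-\gamma)}\Pi_-\delta\|^2\Big)ds .
\]
Then $(Gh,h)>0$ and
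\[
GL+L^*G-2\gamma G=2\gamma\big(\Pi_+^*\Pi_++\Pi_-^*\Pi_-\big)\ge\gamma I .
\]
The middle expression differs from $2\gamma I$ by an operator of finite rank. As $L$ is compact, $G+I$ is compact. Its compressions to the spans of the first eigenfunctions of $\Delta$ therefore converge to it in norm. We take $\Gamma$ to be a sufficiently accurate compression, and then take $e$ sufficiently close to $h$.
\end{proof}

\begin{prop}\label{escape}
There is $\eps(m)>0$ with the following property. For every $\ell>0$ there is $R_0$ such that, for all $R\ge R_0$ and all closed intervals $J\subset[0,\infty)$ of length $\ell$,
\[
\mathbb P\Big(\sup_{t\in J}\|\theta(t)-m\|_2\le\eps(m)\Big)\le e^{-\gamma\ell R/3}.
\]
Both $\eps(m)$ and $R_0$ depend on the initial data only through $B$.
\end{prop}

\begin{proof}
Normalize $e=\sum_{l\le N}c_le_l$ so that $c\in\mathbb R^N$ is a unit vector. Choose $i$ with $\frac12R^{-2}<2^{-i}\le R^{-2}$. For large $R$ there is $j$ such that $[t_0,t_1]=[2^{-i}j,2^{-i}(j+1)]$ lies in the first half of $J$. Freeze all coefficients in \eqref{noise} except $\xi=(\xi_{ijl})_{l\le N}$.

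Suppose two values of $\xi$ differ by $sc$, where $s\in\mathbb R$, and that both solutions $\theta_1,\theta_2$ stay within $\eps$ of $m$ on $J$. We will show that $s$ is exponentially small. The difference $\delta=\theta_1-\theta_2$ vanishes up to time $t_0$, and in $\HH$ it satisfies
\[
\partial_t\delta=\Delta\delta+R\big(L+E(t)\big)\delta+s\sigma e^{-i^2}\chi(2^it-j)\,e,
\]
where, with $v=K\theta_1=K(\theta_1-m)$,
\[
E(t)\rho=-\dv(v\rho)-\dv\big((\theta_2-m)K\rho\big).
\]

We claim that, for $t\in J$ and $\rho\in V$,
\begin{equation}\label{small}
|(E\rho,\rho)|+|(E\rho,\Gamma\rho)|\le C\eps^{1/2}\|\rho\|^2 .
\end{equation}
By Theorem \ref{est}(i), both $\theta_1$ and $\theta_2$ are within $C\eps^{1/2}$ of $m$ in $L^4$. Hence $\|v\|_{C^1}\le C\eps^{1/2}$. The second term of $E\rho$ has norm at most $\|\theta_2-m\|_3\|K\rho\|_6\le C\eps^{1/2}\|\rho\|$. For the first term write $\rho=-\Delta\phi$. Since $v$ is divergence free and vanishes on the plates,
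\[
(-\dv(v\rho),\rho)=-\int_\Omega\Delta\phi\;v\cdot\nabla\phi=\int_\Omega\nabla v:\nabla\phi\otimes\nabla\phi .
\]
If $\zeta$ is one of the finitely many eigenfunctions used in $\Gamma$, then $|\int\rho\,v\cdot\nabla\zeta|\le\|\rho\|\,\|\nabla(v\cdot\nabla\zeta)\|_2\le C\|v\|_{C^1}\|\rho\|$. This proves \eqref{small}.

Put $a=\sigma e^{-i^2}2^{-i}$ and $\rho(t)=\delta(t)-sa\,e\int_0^{2^it-j}\chi$. On $[t_0,t_1]$ we have
\[
\frac{d}{dt}\|\rho\|^2\le CR\|\rho\|^2+CR|s|a\|\rho\|,\qquad\rho(t_0)=0 .
\]
As $t_1-t_0\le R^{-2}$, this gives $\|\delta(t_1)-sa\,e\|\le C|s|a/R$. For large $R$ it follows that $\Phi(\delta,\delta)\ge\frac12s^2a^2\Phi(e,e)$ at time $t_1$.

After $t_1$ the source vanishes. Moreover $\Phi(\Delta\delta,\delta)=(\delta,\Delta\Gamma\delta)+\|\delta\|_2^2\ge-C\|\delta\|^2$. By \eqref{lyap} and \eqref{small},
\[
\frac{d}{dt}\Phi(\delta,\delta)\ge2\gamma R\,\Phi(\delta,\delta)+\Big(\frac\gamma2R-C\eps^{1/2}R-C\Big)\|\delta\|^2\ge2\gamma R\,\Phi(\delta,\delta),
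\]
if $\eps=\eps(m)$ is small and $R$ is large. At the end of $J$ we have $\Phi(\delta,\delta)\le C$. Therefore $|s|\le Ca^{-1}e^{-\gamma\ell R/2}$.

So the set of $\xi\in[-1,1]^N$ for which the event occurs meets each line parallel to $c$ in a set of diameter at most $Ca^{-1}e^{-\gamma\ell R/2}$. Since $\log(1/a)=O(\log^2R)$, the result follows from Fubini's theorem.
\end{proof}

\section{Definition of adjusted solution}

We now describe the limit of the flux problem. From here on, quantities belonging to a sequence of solutions of \eqref{heat}--\eqref{stokes} carry an index $n$, and $M$ and $F$ denote their limits.

Let $m(t,\cdot)\in H^1(0,1)$ be nondecreasing with zero integral. We write
\[
M=\int_0^zm,\qquad \mu=\partial_zm,\qquad S_t=\supp\big(\mu(t)\,dz\big)\cup\{0,1\}.
\]
The components of $[0,1]\setminus S_t$ are the maximal open intervals on which $m(t)$ is constant. We call them the \emph{neutral layers}. There may be infinitely many.

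\begin{defn}\label{adj}
Let $m\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$ be bounded, with each $m(t)$ a nondecreasing profile of zero integral. We call $m$ an adjusted solution if there is a bounded function $F(t,z)$ such that
\begin{equation}\label{lim}
\partial_tM=\kappa\mu+g-F
\end{equation}
and the following hold for almost every $t$.

(i) $F=0$ almost everywhere on $S_t$.

(ii) On each neutral layer $I$, the function $F-g$ is affine and $\int_IF\,dz\ge0$.

(iii) At an end of a neutral layer, $F=0$ if the end lies in $(0,1)$, and $F=g\ge0$ if it lies on a plate.
\end{defn}

Point (i) says that heat crosses the stable part of the fluid by conduction only. By point (ii), the net heating of a neutral layer is spread evenly over it, and buoyancy does nonnegative work there. Point (iii) says that convection draws no heat from the adjacent stable fluid. Together they express $F$ in terms of $m$ and $g$, so \eqref{lim} is a closed equation.

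The next lemma shows that we recover the classical rule when the heating $\partial_zg$ does not increase with height. This includes uniform heating, heating concentrated near the bottom, and arbitrary fluxes through the plates.

\begin{lem}\label{uniq}
Suppose $g$ is concave in $z$. Then every adjusted solution satisfies
\begin{equation}\label{compl}
F\ge0,\qquad\mu\ge0,\qquad F\mu=0 .
\end{equation}
Any two solutions of \eqref{lim} and \eqref{compl}, with the regularity in Definition \ref{adj}, satisfy $\|m_1(t)-m_2(t)\|_2\le e^{-\kappa\pi^2t}\|m_1(0)-m_2(0)\|_2$.
\end{lem}

\begin{proof}
On a neutral layer, $F$ is concave and is nonnegative at both ends. This gives \eqref{compl}. Multiplying the difference of the two equations by $\mu_2-\mu_1$, we get
\[
\frac12\frac{d}{dt}\|m_1-m_2\|_2^2+\kappa\|\mu_1-\mu_2\|_2^2=-\int_0^1(F_1\mu_2+F_2\mu_1)\le0 .
\]
Poincar\'e's inequality completes the proof.
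\end{proof}

For general heating, adjusted solutions with small conductivity are close to solutions of the rearrangement model of \cite{Br09,Br13}. For a scalar temperature, that model asks for a nondecreasing profile satisfying \eqref{brenier} below.

\begin{lem}\label{kappa}
Suppose $g=0$ at $z=0,1$. Let $m^\kappa$, $0<\kappa\le1$, be adjusted solutions with a common initial value. They are relatively compact in $C([0,T];L^2)$, and every limit $m$ as $\kappa\to0$ satisfies
\begin{equation}\label{brenier}
\frac{d}{dt}\int_0^1\eta(m)\,dz=\int_0^1\eta'(m)\,\partial_zg\,dz\qquad\text{for all }\eta\in C^2(\mathbb R).
\end{equation}
\end{lem}

\begin{proof}
The function $g-F$ equals $g$ on $S_t$ and is the linear interpolant of $g$ on each neutral layer. Hence $m^\kappa$ solves the Neumann heat equation with a source bounded by $\|\partial_zg\|_\infty$. On $[0,T]$ this gives $\|m^\kappa\|_\infty\le C$ and $\|\mu^\kappa(t)\|_\infty\le C(\kappa t)^{-1/2}$. By monotonicity $\|\mu^\kappa\|_1\le C$. So $\partial_tM^\kappa$ is bounded in $L^1(0,1)$, which together with monotonicity gives compactness. Also $\kappa\int_0^T\|\mu^\kappa\|_2^2\le C\sqrt\kappa$. Since $F\mu^\kappa=0$,
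\[
\frac{d}{dt}\int\eta(m^\kappa)=-\kappa\int\eta''(m^\kappa)(\mu^\kappa)^2+\int\eta'(m^\kappa)\,\partial_zg ,
\]
and we can pass to the limit.
\end{proof}

We can now state the main results. In all three, $f$ is given by \eqref{noise} with a fixed $\sigma>0$, which may be as small as we wish.

\begin{thm}\label{main}
Let $R_n\ge n$, and let $\theta_n$ solve the flux problem with $R=R_n$ and $\|\theta_n(0)\|_\infty\le B$. Almost surely, the following hold.

(i) Every subsequence has a further subsequence along which, for some adjusted solution $m$,
\[
\theta_n\to m\quad\text{in }C([s,T];L^2(\Omega))\cap L^2(s,T;H^1(\Omega))\quad\text{for all }0<s<T,
\]
and $\overline{w_n\theta_n}\to F$ in distributions.

(ii) If $\theta_n(0)$ converges in $L^2$ to a nondecreasing profile $m_0$, then $m(0)=m_0$ and the convergence holds in $C([0,T];L^2(\Omega))$.

(iii) If in addition $g$ is concave in $z$, then the whole sequence converges to the unique solution of \eqref{lim} and \eqref{compl} with initial value $m_0$.
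\end{thm}

The null set may depend on $g$, the $R_n$ and the initial data. The condition $R_n\ge n$ is only used for the Borel--Cantelli lemma. In particular, (iii) gives convergence in probability as $R\to\infty$.

In the other two results, time is sent to infinity first.

\begin{thm}\label{stat}
Let $g=g(z)$ be concave, and let $m_\infty$ be the profile with zero integral and $\kappa m_\infty'=\max(-g,0)$. The solutions $\theta^R$ of the flux problem satisfy
\[
\lim_{R\to\infty}\limsup_{t\to\infty}\mathbb E\,\|\theta^R(t)-m_\infty\|_2=0 .
\]
\end{thm}

This is Schwarzschild's criterion, since the conductive profile has gradient $-g/\kappa$. For example, $g=z-\frac12$ describes uniform heating with equal cooling at the two plates. The energy balance would allow the whole layer to become neutral. The theorem shows that exactly the upper half does.

\begin{thm}\label{bottom}
Let $\sigma$ be small enough that $|f|\le1$. The solutions $\theta^R$ of the isothermal problem satisfy
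\[
\lim_{R\to\infty}\ \sup_{t\ge1}\ \mathbb E\int_t^{t+1}\big(\FB^R(s)+\|\theta^R(s)\|_2^2\big)\,ds=0 .
\]
\end{thm}

\begin{rem}
We do not claim that the limit is unique when $g$ is not concave, and we obtain no rate of convergence. The proof uses the Stokes equation in an essential way and does not cover finite Prandtl number.
\end{rem}

\section{Convergence to adjusted solutions}

We prove the three theorems together. Fix $R_n\ge n$ and deterministic times $\tau_n\ge0$, with $\tau_n=0$ if $g$ depends on time. Let $\theta_n(t)$ be the $n$-th solution at time $\tau_n+t$, and put $f_n(t)=f(\tau_n+t)$. Theorem \ref{est} and Proposition \ref{escape} are uniform with respect to these shifts.

Since $L^2$ is separable, there are unstable profiles $m^i$, $i\ge1$, such that the open balls with centres $m^i$ and radii $\eps_i/4$, where $\eps_i=\eps(m^i)$, cover all unstable profiles. By Proposition \ref{escape} and the Borel--Cantelli lemma, the following holds almost surely. For every $i$ and every nondegenerate closed interval $J$ with rational ends,
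\begin{equation}\label{leave}
\sup_{t\in J}\|\theta_n(t)-m^i\|_2>\eps_i\qquad\text{for all large }n .
\end{equation}
We fix a realization with this property. All the lemmas below are deterministic.

\subsection{Passage to the limit}

\begin{lem}\label{stable}
In both problems, every subsequence has a further subsequence such that $\theta_n\to m(t,z)$ in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$, for all $T$. For almost every $t$, we have $\theta_n(t)\to m(t)$ in $L^2$ and $m(t)$ is nondecreasing.
\end{lem}

\begin{proof}
By \eqref{mean} and Theorem \ref{est}, $\bar\theta_n$ is bounded in $L^2(0,T;H^1)$ and $\partial_t\bar\theta_n$ is bounded in $L^1(0,T;H^{-6})$. So $\bar\theta_n$ is relatively compact in $L^2(0,T;L^2)$ by the Aubin--Lions--Simon lemma \cite{Simon}. With Theorem \ref{est}(iii), this gives the stated convergence. We may also assume that the measures $\nu_n=(1+D_n+\|\nabla\theta_n\|_2^2)\,dt$ converge vaguely to a locally finite measure $\nu$.

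Let $t_0>0$ be a time which is not an atom of $\nu$, and at which $\theta_n(t_0)\to m(t_0)$. Suppose $m(t_0)$ is unstable. Choose $i$ with $\|m(t_0)-m^i\|_2<\eps_i/4$, and $\phi\in C_c^\infty(0,1)$ with $\|\phi-m^i\|_2<\eps_i/4$. By \eqref{mean}, \eqref{ent} and Theorem \ref{est}(iv),
\[
\Big|\frac{d}{dt}\|\theta_n-\phi\|_2^2\Big|\le C_\phi\big(1+D_n+\|\nabla\theta_n\|_2^2\big).
\]
We have $\|\theta_n(t_0)-\phi\|_2<\eps_i/2$ for large $n$. If $J$ is a sufficiently short rational interval around $t_0$, then $\nu(J)$ is small, and so $\sup_J\|\theta_n-\phi\|_2<3\eps_i/4$ for large $n$. This contradicts \eqref{leave}.
\end{proof}

Until the end of subsection 6.2 we consider the flux problem and work along this subsequence. We first exclude short bursts of convection, by comparing $\theta_n$ with its rearrangement. Continuity in time will come from a one-sided bound together with an integral constraint. Cheng \emph{et al.} \cite[section 4]{CCCNT} use the same device for a rearranged column.

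\begin{lem}\label{unif}
After a change on a null set of times, $m\in C([0,\infty);L^2)$, and for $0\le s<t$,
\begin{equation}\label{lip}
M(t)-M(s)\ge-C(t-s),\qquad\|M(t)-M(s)\|_1\le C(t-s).
\end{equation}
For $0<s<t$ we have
\begin{equation}\label{Dlim}
\sup_{[s,t]}\|\theta_n-m\|_2\to0,\qquad\limsup_{n\to\infty}\int_s^tD_n\le C(t-s).
\end{equation}
If $\theta_n(0)$ converges to a nondecreasing profile, then $s=0$ is allowed in \eqref{Dlim}.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the set of $t\ge0$ at which $\theta_n(t)$ converges in $L^2$ to a nondecreasing profile, and call this profile $m(t)$. The set $\mathcal G$ has full measure. On it, $M_n$ and $M_n^\sharp$ both converge to $M$. For $s<t$ in $\mathcal G$, Theorem \ref{est}(v) gives the first bound in \eqref{lip}, and \eqref{pot} gives
\[
\limsup_{n\to\infty}\int_s^tD_n+\int_0^1\big(M(t)-M(s)\big)\,dz\le C(t-s).
\]
Since $D_n\ge0$, these two inequalities imply the second bounds in \eqref{lip} and \eqref{Dlim}. Nondecreasing profiles with a common bound form a compact subset of $L^2$, on which $m\mapsto M\in L^1$ is continuous and injective. So $m$ extends continuously from $\mathcal G$, and the bounds extend to the stated times.

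Now let $t_n\to t$, where $t>0$ or $t=0\in\mathcal G$. The functions $M_n^\sharp(\cdot,z)$ and $\int_0^1M_n\,dz$ satisfy one-sided Lipschitz bounds in time, uniformly in $n$. Comparing $t_n$ with nearby times of $\mathcal G$ on either side, we find
\[
M_n^\sharp(t_n,z)\to M(t,z),\qquad\int_0^1M_n(t_n)\,dz\to\int_0^1M(t)\,dz .
\]
The first limit gives $\theta_n^\sharp(t_n)\to m(t)$ in $L^2$, and hence $\|\theta_n(t_n)\|_2\to\|m(t)\|_2$. As $M_n\ge M_n^\sharp$, the two limits give $M_n(t_n)\to M(t)$ in $L^1$, and hence $\bar\theta_n(t_n)\to m(t)$ weakly. Therefore
\[
\|\theta_n(t_n)-m(t)\|_2^2=\|\theta_n(t_n)\|_2^2-2\int_0^1\bar\theta_n(t_n)\,m(t)+\|m(t)\|_2^2\to0 .
\]
This proves the uniform convergence.
\end{proof}

\subsection{The limit is an adjusted solution}

The velocity is at most of order $R^{1/2}$. We show next that, on this scale, there is no vertical motion in the stable region. Recall that $W_n=R_n^{-1}\overline{w_n^2}$.

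\begin{lem}\label{still}
If $t>0$ and $m(t)\in H^1$, then
\[
\lim_{h\to0^+}\limsup_{n\to\infty}\frac1h\int_t^{t+h}\int_0^1\mu(t,z)\,W_n(s,z)\,dz\,ds=0 .
\]
\end{lem}

\begin{proof}
An integration by parts gives, at time $s$,
\[
\int_0^1\mu(t)W_n=-\frac1{R_n}\int_\Omega m(t)\,u_n\cdot\nabla w_n .
\]
Replacing $m(t)$ by $\theta_n(s)$ changes the right hand side by at most
\[
R_n^{-1}\|\theta_n(s)-m(t)\|_3\|u_n\|_6\|\nabla w_n\|_2\le C\|\theta_n(s)-m(t)\|_3\,D_n(s).
\]
After this replacement, the integral over $[t,t+h]$ tends to zero by Theorem \ref{est}(vi) and \eqref{Dlim}. By \eqref{Dlim} again, the upper limit in the statement is at most $C\sup_{s\in[t,t+h]}\|m(s)-m(t)\|_3$. This tends to zero with $h$.
\end{proof}

We define $F=\mu+g-\partial_tM$. By \eqref{mean}, it is the limit of $F_n$ in distributions.

\begin{lem}\label{struct}
We have $-C\le F\le\mu+C$. For almost every $t$, point (ii) of Definition \ref{adj} holds, $F\ge0$ almost everywhere on $S_t$, and $F\ge0$ at both ends of every neutral layer.
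\end{lem}

\begin{proof}
By \eqref{lip} and the separability of $C[0,1]$, at almost every $t>0$ the function $s\mapsto\int\phi M(s)$ is differentiable for all $\phi\in C[0,1]$. The derivative is a measure $\dot M(t)\ge-C\,dz$. Fix such a $t$ which is also a Lebesgue point of $m$ with values in $H^1$, and put $F(t)=\mu(t)+g(t)-\dot M(t)$.

Let $I$ be a neutral layer at time $t$, and let $0\le\zeta\in C_c^\infty(I)$. Each $M(s)$ is convex, so $\int\zeta''M(s)\ge0$, with equality at $s=t$. The derivative at $t$ is therefore zero. Hence $\dot M(t)$ is affine on $I$, and so is $F(t)-g(t)$.

Let $F_{n,h}$ and $W_{n,h}$ be the averages of $F_n$ and $W_n$ over $[t,t+h]$. By \eqref{mean} and Lemma \ref{unif},
\[
\lim_{h\to0^+}\lim_{n\to\infty}\int_0^1F_{n,h}\,\phi=\langle F(t),\phi\rangle,\qquad\phi\in C[0,1].
\]
Take a countable dense subset of $C^4[0,1]$ containing the constant $1$. Using Lemma \ref{still}, choose $h_j\to0$ and $n_j\to\infty$ so that $F_{n_j,h_j}\to F(t)$ on this subset and $\int\mu(t)W_{n_j,h_j}\to0$. By Theorem \ref{est}(iv), the convergence holds on all of $C^4[0,1]$.

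Proposition \ref{wall} in the appendix now gives all the sign conditions, and also $F(t)\ge-2\|g\|_\infty\,dz$. On the other hand, $F(t)\le(\mu(t)+C)\,dz$. So $F(t)$ is a function with the stated bounds. Since $s\mapsto\int\phi M(s)$ is Lipschitz, this function represents the distribution $F$.
\end{proof}

The sign of $F$ on $S_t$ means that convection cannot mix the stable fluid. It follows that the temperature fluctuations dissipate nothing in the limit.

\begin{lem}\label{strong}
We have $F\mu=0$ almost everywhere, and $F$ is bounded. Moreover $\theta_n\to m$ in $L^2(s,t;H^1)$ for all $0<s<t$.
\end{lem}

\begin{proof}
By Lemma \ref{struct}, $\partial_tM\in L^2(s,t;L^2)$. Also $M\in L^2(s,t;H^2\cap H_0^1)$. We may therefore multiply \eqref{lim} by $-\mu$, and obtain
\[
\tfrac12\|m(t)\|_2^2-\tfrac12\|m(s)\|_2^2=-\int_s^t\int_0^1\big(\mu^2+g\mu-F\mu\big).
\]
Compare this with \eqref{ent} for $\eta=\theta^2/2$. The term $\int f_n\theta_n=\int f_n(\theta_n-\bar\theta_n)$ tends to zero, so
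\[
\lim_{n\to\infty}\int_s^t\|\nabla\theta_n\|_2^2=\int_s^t\int_0^1\big(\mu^2-F\mu\big).
\]
By Lemma \ref{struct}, $F\mu\ge0$. Weak lower semicontinuity of the norm now gives $F\mu=0$ and the strong convergence. Finally, $F=0$ where $\mu>0$, and $|F|\le C$ where $\mu=0$.
\end{proof}

\begin{lem}\label{edges}
Points (i) and (iii) of Definition \ref{adj} hold for almost every $t$.
\end{lem}

\begin{proof}
Since $\partial_tM-\partial_z^2M$ is bounded, $m=\partial_zM$ is continuous on $(0,\infty)\times(0,1)$. Put
\[
M^*(t,c)=\int_0^1(c-m(t))^+\,dz=\max_z\big(cz-M(t,z)\big).
\]
Suppose that $0<z_1<z_2<1$ and
\begin{equation}\label{trap}
m(s,z_1)<c<m(s,z_2)\qquad\text{for all }s\in[t,t+h].
\end{equation}
Let $\eta$ be a smooth convex approximation of $(c-\cdot)^+$, with $\eta''$ a probability density supported close to $c$. Then $\eta''(m)\mu\,dz$ is a probability measure on $[z_1,z_2]$ for almost every such $s$. We drop the term with $|\nabla\theta_n|^2$ in \eqref{ent}, let $n\to\infty$, and then remove the approximation. This gives $M^*(t+h,c)\le M^*(t,c)-h\min g$, where the minimum is over $[t,t+h]\times[z_1,z_2]$. Therefore
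\begin{equation}\label{low}
M(t+h,z)\ge cz-M^*(t,c)+h\min g\qquad\text{for all }z .
\end{equation}

Fix a time $t>0$ at which $M$ is differentiable with values in $L^2$, and at which the conclusions of Lemmas \ref{struct} and \ref{strong} about $F$ hold. We consider three cases.

First let $z\in S_t\cap(0,1)$ not be an end of a neutral layer. Then \eqref{trap} holds for small $h$, with $c=m(t,z)$, $z_1=z-\eps$ and $z_2=z+\eps$. For this $c$ we have $cz-M^*(t,c)=M(t,z)$. Letting $h\to0$ and then $\eps\to0$ in \eqref{low}, we get $\partial_tM\ge g$ almost everywhere on $S_t$. So $0\le F\le\mu$ there. As $F\mu=0$, point (i) follows.

Next let $I=(\alpha,\beta)$ be a neutral layer with $\alpha>0$, on which $m(t)=c_0$. For $h>0$, the functions $q_h=(M(t+h)-M(t))/h$ are convex on $I$. They converge in $L^2(I)$ to the affine function $q=g-F$. By convexity, $q_h\to q$ and $q_h'\to q'$ locally uniformly in $I$. Thus $m(t+h,z)=c_0+hq'+o(h)$ for $z\in I$. Put $\Lambda=|q'|+1$. Then \eqref{trap} holds for small $h$, with $c=c_0-\Lambda h$, $z_1=\alpha-\eps$ and $z_2=\alpha+\eps$. The left derivative of $M^*(t,\cdot)$ at $c_0$ is $\alpha$. So for $z\in I$, inequality \eqref{low} becomes
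\[
q_h(z)\ge\min g-\Lambda(z-\alpha)+o(1).
\]
Let $h\to0$, then $\eps\to0$ and $z\to\alpha$. We obtain $F(t,\alpha^+)\le0$, and equality holds by Lemma \ref{struct}. Upper ends are treated by the symmetry $z\mapsto1-z$, $\theta\mapsto-\theta$.

Finally let $I=(0,\beta)$. Since $q_h(0)=0$, convexity gives $2q_h(z/2)\le q_h(z)$ for $h>0$. Hence $q(0)\le0$. For $h<0$ the functions $q_h$ are concave on $I$, which gives $q(0)\ge0$. So $F(t,0^+)=g(t,0)$, and this is nonnegative by Lemma \ref{struct}. The upper plate is symmetric.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau_n=0$. Points (i) and (ii) follow from Lemmas \ref{stable}, \ref{unif}, \ref{struct}, \ref{strong} and \ref{edges}. Under the assumptions of (iii), all subsequential limits coincide by Lemma \ref{uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
It is enough to show that $\mathbb E\|\theta^{R_n}(t_n)-m_\infty\|_2\to0$ whenever $R_n\ge n$ and $t_n\to\infty$. Fix $T>0$, and take $\tau_n=t_n-T$ for large $n$. The profile $m_\infty$, with $F=\max(g,0)$, is a stationary solution of \eqref{lim} and \eqref{compl}. By the lemmas of this section and Lemma \ref{uniq}, every subsequential limit $m$ satisfies $\|m(T)-m_\infty\|_2\le Ce^{-\pi^2T}$. Hence, almost surely,
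\[
\limsup_{n\to\infty}\|\theta^{R_n}(t_n)-m_\infty\|_2\le Ce^{-\pi^2T}.
\]
The norms are uniformly bounded, so the same bound holds for the upper limit of their expectations. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bottom}]
Let $R_n\ge n$ and $t_n\ge1$, and take $\tau_n=t_n-1$. In Lemma \ref{stable}, almost every $m(t)$ is nondecreasing and belongs to $H^1_0(0,1)$. So $m=0$. Hence $\theta_n\to0$ in $L^2(0,3;L^2)$ and weakly in $L^2(0,3;H^1)$.

Let $\omega\in C_c^\infty(0,3)$ be a probability density which is positive on $[1,2]$. By Theorem \ref{est}(ii), the numbers $\int\omega(t)\FB^{R_n}(\tau_n+t)\,dt$ are bounded. Let $b\ge0$ be a subsequential limit. The isothermal form of \eqref{mean} shows that $\int\omega F_n\,dt\to z-b$ weakly in $L^2(0,1)$. Apply Proposition \ref{wall} with $\mu=0$. It shows that $z-b\ge0$ at $z=0$, so $b=0$.

Thus the integral in the theorem, with $R=R_n$ and $t=t_n$, tends to zero almost surely. It is bounded by Theorem \ref{est}, so its expectation tends to zero too.
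\end{proof}

\section{Appendix}

Here we prove the result on limits of heat fluxes. For each $j$, take a solution of \eqref{heat}--\eqref{stokes} with any Rayleigh number, and a bounded probability density $\omega_j(t)$ with compact support in $t>0$. Let $F_j,P_j,Q_j,W_j,A_j$ be the time averages, with weight $\omega_j$, of the flux and of the quantities in \eqref{PQWA}.

\begin{prop}\label{wall}
Let $g\in C^1[0,1]$ and $0\le\mu\in L^2(0,1)$, and put $S=\supp(\mu\,dz)\cup\{0,1\}$. Assume the following.

(i) $\int F_j\phi\to\langle F,\phi\rangle$ for every $\phi\in C^4[0,1]$.

(ii) $\int\mu W_j\to0$.

(iii) On each component $I$ of $[0,1]\setminus S$, the distribution $F$ equals a function $F_I$ with $F_I-g$ affine.

\noindent Then $\int_IF_I\ge0$, and $F_I\ge0$ at both ends of $I$. In particular $F_I\ge-2\|g\|_\infty$. The series $\sum_IF_I1_I$ converges in $L^1$, and $F-\sum_IF_I1_I$ is a finite nonnegative measure on $S$.
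\end{prop}

By \eqref{flux} and (i), $\int A_j=\int F_j$ is bounded. Regard $\Psi_j(z)=(\psi_k(t,z))_{t,k}$ as a function with values in the Hilbert space $L^2(\omega_jdt;\ell^2)$. Then $\sqrt{P_j}$, $\sqrt{Q_j}$ and $\sqrt{W_j}$ are the norms of $\Psi_j$, $\Psi_j'$ and $|k|\Psi_j$. They vanish at the plates, and
\begin{equation}\label{deriv}
|(\sqrt{P_j})'|^2\le Q_j,\qquad|(\sqrt{Q_j})'|^2\le A_j,\qquad|(\sqrt{W_j})'|^2\le A_j .
\end{equation}
Along a subsequence, $P_j,Q_j,W_j$ therefore converge uniformly to functions $P,Q,W$, and $A_j\,dz$ converges weakly to a finite nonnegative measure $A$ on $[0,1]$. We first show that the no-slip condition holds on all of $S$.

\begin{lem}\label{noslip}
$P=Q=W=0$ on $S$. Let $I$ be a component of $[0,1]\setminus S$, and let $E_\rho$ be the set of points of $I$ within distance $\rho$ of its ends. Then on $E_\rho$,
\begin{equation}\label{decay}
Q+W\le2\rho\,A(E_\rho),\qquad P\le\rho^3A(E_\rho).
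\end{equation}
\end{lem}

\begin{proof}
By (ii) and continuity, $W=0$ on $S$. The nonzero wavenumbers are bounded away from zero, so $P\le CW$, and $P=0$ on $S$. Taylor's formula for $\Psi_j$ gives, in the limit,
\[
|z-z'|\sqrt{Q(z)}\le\sqrt{P(z)}+\sqrt{P(z')}+|z-z'|^{3/2}A([0,1])^{1/2}.
\]
The support of $\mu\,dz$ has no isolated points. Letting $z'\to z$ within it, we get $Q=0$ on $S$.

By \eqref{deriv}, we have $|\sqrt{Q(z)}-\sqrt{Q(z')}|^2\le(z-z')A([z',z])$ for $z'<z$, and the same holds for $W$. Letting one of the two points tend to an end of $I$ from inside gives the first bound in \eqref{decay}. The second follows by integrating $|(\sqrt P)'|\le\sqrt Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wall}]
For a component $I=(\alpha,\beta)$ and $\phi\in C^4(\bar I)$, put
\[
\Lambda_I(\phi)=\int_I\phi\,dA+\int_I\Big(-(2Q+W)\phi''+\tfrac12P\phi''''\Big)dz .
\]
Passing to the limit in \eqref{flux} and using Lemma \ref{noslip}, we get
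\begin{equation}\label{split}
\langle F,\phi\rangle=\int_S\phi\,dA+\sum_I\Lambda_I(\phi),\qquad\phi\in C^4[0,1].
\end{equation}
Let $\zeta_\rho\in C_c^\infty(I)$ take values in $[0,1]$, equal $1$ on $I\setminus E_\rho$, and satisfy $|\zeta_\rho^{(i)}|\le C\rho^{-i}$ for $i\le4$. By (iii), $\Lambda_I(\zeta_\rho\phi)=\int_IF_I\zeta_\rho\phi$. By \eqref{decay},
\[
|\Lambda_I(\phi)-\Lambda_I(\zeta_\rho\phi)|\le C_\phi\,A(E_\rho).
\]
This tends to zero with $\rho$, because $I$ is open. Hence
\begin{equation}\label{ident}
\Lambda_I(\phi)=\int_IF_I\,\phi\,dz\qquad\text{for all }\phi\in C^4(\bar I).
\end{equation}
In particular $\int_IF_I=A(I)\ge0$.

It remains to find the sign at the ends. We use the weight $1/z$ of Doering, Otto and Reznikoff \cite{DOR}, see also \cite{WD}, with its pole placed just outside $I$. We need their inequality in a pointwise form which survives the limit. Fix $r>0$, and on $I$ put $y=z-\alpha+r$ and $v_k=\psi_k/y$. For the quantities in \eqref{PQWA}, expanding the squares gives
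\begin{multline*}
0\le y\sum_k\big(|v_k''|^2+2|k|^2|v_k'|^2+|k|^4|v_k|^2\big)\\
=\frac Ay-\frac{2(Q+W)'}{y^2}+\frac{2(W+P'')}{y^3}-\frac{4P'}{y^4}+\frac{4P}{y^5}.
\end{multline*}
The last expression is linear in $(A,P,Q,W)$. It is therefore nonnegative for the time averages, and for their limits in the sense of distributions on $I$. Test it with $\zeta_\rho$ and let $\rho\to0$. The terms containing derivatives of $\zeta_\rho$ tend to zero by \eqref{decay}. Using \eqref{ident}, we are left with
\[
0\le\int_I\frac{dA}y+\int_I\Big(-\frac{4Q+2W}{y^3}+\frac{12P}{y^5}\Big)dz=\Lambda_I\Big(\frac1y\Big)=\int_\alpha^\beta\frac{F_I(z)}{z-\alpha+r}\,dz .
\]
As $r\to0$, the last integral equals $F_I(\alpha)\log(1/r)+O(1)$. Therefore $F_I(\alpha)\ge0$. By reflection, $F_I(\beta)\ge0$.

It follows that $F_I$ is at least $g$ minus its linear interpolant on $I$, so $F_I\ge-2\|g\|_\infty$. Since $\sum_I\int_IF_I\le A([0,1])$, the series $\sum_IF_I1_I$ converges in $L^1$. By \eqref{split} and \eqref{ident}, the remainder is the restriction of $A$ to $S$.
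\end{proof}

\end{document}
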